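\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fbar}{\overline{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\hT}{h_{\mathrm{Tag}}}
\newcommand{\hG}{h_{\mathrm{gr}}}
\newcommand{\II}{\mathscr{I}}
\DeclareMathOperator{\End}{End}
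\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}

\title[Heights in isogeny classes of Drinfeld modules]{The Northcott property for geometric isogeny classes of Drinfeld modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the analogue for Drinfeld modules of Mocz's conjecture on the Faltings height: an isogeny class over the algebraic closure of a global function field has only finitely many members of bounded height. There is no restriction on the rank, the reduction or the endomorphism ring. More precisely, in rank $r$ the height of a member is asymptotic to $\frac1r\log\delta$, where $\delta$ is the least degree of an isogeny from a fixed base point. We obtain the optimal error term and the order of magnitude of the number of members of bounded height.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

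Northcott's theorem says that there are finitely many algebraic points of bounded height and bounded degree. On sets of arithmetic origin one can sometimes drop the bound on the degree. Mocz conjectured that this is so for the Faltings height \cite{Faltings} on the $\overline{\mathbb{Q}}$-isogeny class of an abelian variety, and she studied the case of complex multiplication in \cite{Mocz}. For elliptic curves the conjecture follows from work of Nakkajima--Taguchi \cite{NT} and Szpiro--Ullmo \cite{SU}. Kisin and Mocz \cite{KM} proved it for abelian varieties satisfying the Mumford--Tate conjecture. Lin \cite{Lin} obtained a version for motives under an adelic form of that conjecture and hypotheses on Hodge classes.

This paper settles the corresponding problem for Drinfeld modules. Let $A=\Fq[t]$ and $F=\Fq(t)$. Let $\phi$ be a Drinfeld $A$-module of rank $r\ge2$ over $\Fbar$, of generic characteristic, and put
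\[
 \II(\phi):=\{\psi_{/\Fbar}\mid \text{there is an isogeny $\phi\to\psi$ over $\Fbar$}\}\,/\cong .
\]
This set is infinite, and the fields of definition of its members have unbounded degree. Two heights are in common use. The stable Taguchi height $\hT$ is the analogue of the Faltings height \cite{Tag93}. The graded height $\hG$ is a Weil height on the moduli space; in rank two, $(q^2-1)\hG$ is the height of the $j$-invariant.

Taguchi \cite{Tag99} proved that isogeny classes over a fixed finite extension of $F$ are finite, and David and Denis \cite{DD} gave an effective isogeny estimate. Upper bounds for the change of height under an isogeny are due to Taguchi \cite{Tag93} and Breuer--Pazuki--Razafinjatovo \cite{BPR}. For modules with complex multiplication there are height formulas of Wei \cite{Wei} and, in rank two, of Ran \cite{Ran}. Also in rank two, Hsia \cite{Hsia} found the asymptotic size of the modular polynomials, which concerns an average over all cyclic isogenies of a given level. To our knowledge, no lower bound was available for the individual members of an arbitrary isogeny class. We prove the following.

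\begin{thmintro}\label{thm:A}
For every real number $H$, the set
\[
 \{\psi\in\II(\phi)\mid \hT(\psi)\le H\}
\]
is finite, and the same holds for $\hG$. As $H\to\infty$, the cardinality of the displayed set lies between two positive constant multiples of $q^{r^2H}$.
\end{thmintro}

Here and below, logarithms are to the base $q$. Theorem \ref{thm:A} comes from an asymptotic formula for the height. For $\psi\in\II(\phi)$, let $\delta(\phi,\psi)$ be the least value of $\#\ker f$ over all isogenies $f:\phi\to\psi$.

\begin{thmintro}\label{thm:B}
Let $h$ be either $\hT$ or $\hG$. For all $\psi\in\II(\phi)$,
\[
 h(\psi)=\frac1r\log\delta(\phi,\psi)+O\big(\log(2+\log\delta(\phi,\psi))\big),
\]
where the implied constant depends only on $\phi$.
\end{thmintro}

The leading coefficient does not depend on the endomorphism ring of $\phi$, whose fraction field may be inseparable over $F$. Nor does it depend on the module structure of the kernel. For $\hT$ the error term cannot be improved in general. Indeed, Theorem \ref{thm:primitive} identifies the secondary term up to a bounded quantity.

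\begin{remark*}
Both theorems apply to Drinfeld modules over any coefficient ring, by restriction to a polynomial subring (\S\ref{subsec:generalA}). The constants depend on the index of the adelic Galois image, which we do not make explicit. We do not treat Anderson modules of higher dimension, since the argument uses in an essential way that the underlying group is one-dimensional.
\end{remark*}

\subsection{Proof outline}
Let $C$ be a finite $A$-submodule of $\phi(\Fbar)$, not assumed stable under any given Galois group. As in \cite{KM} and \cite{Lin}, we write the change of height as an integral over the absolute Galois group. For a one-dimensional group the integrand is a sum over the points of $C$. Taguchi's isogeny formula therefore takes the form
\begin{equation}\label{eqn:intro}
 \hT(\phi/C)-\hT(\phi)=\frac1r\log\#C-\sum_{0\ne c\in C}L(c),
\end{equation}
where $L$ is a nonnegative, Galois invariant function on the nonzero torsion points of $\phi$ which does not depend on $C$.

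We regard $L$ as a mass distribution. Suppose for simplicity that $\End(\phi)=A$. Then $L$ is supported on points of prime power order, and for every $k$ the points of exact order $\fp^k$ have total mass $\deg\fp$. The open image theorem of Pink and R\"utsche shows that no such point has more than a bounded multiple of the average mass. On the other hand, if $C$ does not contain $\phi[\fp]$, then it contains a proportion $O(|\fp|^{-k})$ of these points. So $\fp$ contributes $O(\deg\fp/|\fp|)$ to the sum in \eqref{eqn:intro}. This one estimate covers all primes, including those of bad reduction, and all of their powers.

\subsection{Organization of the paper}
Section \ref{sec:notation} fixes notation. In \S\ref{sec:heights} we define and compare the two heights and prove \eqref{eqn:intro}. In \S\ref{sec:mass} we determine the distribution of $L$. In \S\ref{sec:primitive} we estimate the height for kernels which contain the kernel of no proper ideal of endomorphisms. In \S\ref{sec:general} we deduce Theorems \ref{thm:A} and \ref{thm:B}.

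\section{Notation}\label{sec:notation}

\subsection{Fields and places}
\begin{itemize}
\item For a nonzero ideal $\fa$ of $A$, or of the integral closure of $A$ in a finite extension of $F$, we write $|\fa|$ for the cardinality of the quotient ring and $\deg\fa=\log|\fa|$.
\item The absolute values of $F$ are normalized by $|t|_\infty=q$ and $|\varpi|_\fp=|\fp|^{-1}$ for a prime $\fp=(\varpi)$.
\item For each place $v$ of $F$, we let $\CC_v$ be the completion of an algebraic closure of $F_v$, and we fix an $F$-embedding $\Fbar\subset\CC_v$.
\item The profinite group $G=\Aut(\Fbar/F)$ carries its Haar probability measure $d\sigma$. The product formula reads $\sum_v\int_G\log|\sigma x|_v\,d\sigma=0$ for $x\in\Fbar{}^\times$, whether or not $x$ is separable over $F$.
\item For a nonzero ideal $\fn\subset A$ we put $\kappa(\fn)=\sum_{\fp\mid\fn}\deg\fp/(|\fp|-1)$.
\end{itemize}

\subsection{Drinfeld modules}
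We refer to \cite[Chapter 4]{Goss} for the basic theory.
\begin{itemize}
\item A Drinfeld module of rank $r$ over an extension of $F$ is given by
$\phi_t(X)=tX+g_1X^q+\dots+g_rX^{q^r}$ with $g_r\neq0$.
\item An isogeny $f:\phi\to\psi$ is a nonzero $\Fq$-linear polynomial with $f\circ\phi_t=\psi_t\circ f$. Its linear coefficient $\partial f$ is nonzero.
\item For a finite $A$-submodule $C$ of $\phi$, the quotient $\phi/C$ is the target of the isogeny $f_C(X)=X\prod_{0\ne c\in C}(1-X/c)$. Every isogeny is some $f_C$ followed by an isomorphism.
\item If $C\cong\bigoplus_iA/\fn_i$, we put $\fn(C)=\prod_i\fn_i$. Thus $\deg\fn(C)=\log\#C$.
\end{itemize}

\section{Heights of Drinfeld modules}\label{sec:heights}

\subsection{The Taguchi height and the graded height}
For $\phi$ over $\CC_v$ put
\[
 \gamma_v(\phi)=\max_{1\le i\le r}\frac{\log|g_i|_v}{q^i-1}.
\]
If $v=\infty$, then $\phi$ is uniformized by a lattice $\Lambda\subset\CC_\infty$ with exponential $\exp_\Lambda(z)=z\prod_{0\neq\lambda\in\Lambda}(1-z/\lambda)$. The lattice has an $A$-basis of successive minima $\omega_1,\dots,\omega_r$, ordered so that $|\omega_1|\ge\dots\ge|\omega_r|$. Such a basis is orthogonal: $|\sum a_i\omega_i|=\max|a_i\omega_i|$ for $a_i\in F_\infty$. The covolume $D(\Lambda)=\prod|\omega_i|$ is independent of the choice. If $\Lambda\subset\Lambda'$ has finite index, then $D(\Lambda)=[\Lambda':\Lambda]D(\Lambda')$ \cite[Lemma 4.1]{BPR}. Put
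\[
 \rho_v(\phi)=\gamma_v(\phi)\quad(v\ne\infty),\qquad \rho_\infty(\phi)=-\frac1r\log D(\Lambda).
\]

\begin{definition}[{\cite[\S2.2, \S4.2]{BPR}}]
The \emph{stable Taguchi height} and the \emph{graded height} of $\phi$ over $\Fbar$ are
\[
 \hT(\phi)=\sum_v\int_G\rho_v(\sigma\phi)\,d\sigma,\qquad
 \hG(\phi)=\sum_v\int_G\gamma_v(\sigma\phi)\,d\sigma .
\]
\end{definition}

Replacing $\phi$ by $u^{-1}\phi u$ adds $\log|u|_v$ to both $\rho_v$ and $\gamma_v$. So both heights depend only on the isomorphism class.

\subsection{Comparison of the heights}
The next lemma extends to all ranks an argument given in rank two in \cite[\S5.2]{BPR}.

\begin{lemma}\label{lem:compare}
There is a constant $c(q,r)$ such that every $\phi$ of rank $r$ over $\Fbar$ satisfies $\hG(\phi)\ge0$ and
\[
 0\le \hG(\phi)-\hT(\phi)\le\log(1+\hG(\phi))+c(q,r).
\]
\end{lemma}

\begin{proof}
Put $\beta_v=\gamma_v-\log|g_r|_v/(q^r-1)\ge0$. By the product formula, $\hG(\phi)=\sum_v\int_G\beta_v(\sigma\phi)\,d\sigma\geq 0$.

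Consider a module over $\CC_\infty$. Since $\beta_\infty$ and $\gamma_\infty-\rho_\infty$ are isomorphism invariants, we may assume that $\omega_r=1$. In this normalization $1\le\gamma_\infty\le2$ by \cite[Lemma 5.3]{BPR}. Hence
\begin{equation}\label{eqn:gammarho}
 0\le\gamma_\infty-\rho_\infty\le2+\log|\omega_1|.
\end{equation}
The nonzero roots of $\phi_t$ are the numbers $\exp_\Lambda(\omega/t)$ with $0\ne\omega\in\sum_i\Fq\omega_i$. By orthogonality, $|1-\omega/(t\lambda)|=\max(1,|\omega/(t\lambda)|)$ for $0\ne\lambda\in\Lambda$. So each of these roots has absolute value at least $q^{-1}$. For $\omega=\omega_1$, each nonzero $\lambda\in A$ with $|\lambda|\le q^{-2}|\omega_1|$ contributes a further factor at least $q$, and there are at least $q^{-2}|\omega_1|-1$ such $\lambda$. The product of the nonzero roots is $\pm t/g_r$, so
\[
 -\log|g_r|\ge q^{-2}|\omega_1|-q^r-1 .
\]
Therefore $|\omega_1|\ll_{q,r}1+\beta_\infty$. Insert this into \eqref{eqn:gammarho}, apply the result to $\sigma\phi$, and integrate over $\sigma$. The lemma follows from the concavity of the logarithm.
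\end{proof}

\subsection{The local isogeny formula}
Let $v$ be a finite place and $\phi$ a Drinfeld module over $\CC_v$. Put $R_\phi=q^{-\rho_v(\phi)}$, and for $c\in\CC_v^\times$ put
\[
 \ell_{\phi,v}(c)=\max\big(0,\log(R_\phi/|c|_v)\big).
\]
The following is a local form of Taguchi's isogeny lemma \cite[Lemma 5.5]{Tag93}; compare \cite[\S4]{BGP}. We include the proof.

\begin{lemma}\label{lem:local}
Let $f:\phi\to\psi$ be an isogeny over $\CC_v$. Then $f$ maps the open disc of radius $R_\phi$ about $0$ into that of radius $R_\psi$, and
\[
 \rho_v(\phi)-\rho_v(\psi)=\log|\partial f|_v+\sum_{0\ne c\in\ker f}\ell_{\phi,v}(c).
\]
\end{lemma}

\begin{proof}
For a nonzero polynomial $P=\sum a_iX^{q^i}$ put $M_P(x)=\max_i|a_i|x^{q^i}$. This is an increasing bijection of $(0,\infty)$. For $x$ in the value group, $P$ maps the closed disc of radius $x$ onto the closed disc of radius $M_P(x)$. By continuity, $M_{P\circ Q}=M_P\circ M_Q$ everywhere.

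Since $|t|_v\le1$, we have $M_{\phi_t}(x)\le x$ if and only if $x\le R_\phi$, and likewise for $\psi$. The identity $M_f\circ M_{\phi_t}=M_{\psi_t}\circ M_f$ therefore gives $R_\psi=M_f(R_\phi)$. This proves the first assertion. The second follows from the multiplicativity of the Gauss norm, which gives
\[
 M_f(R_\phi)=|\partial f|\,R_\phi\prod_{0\ne c\in\ker f}\max(1,R_\phi/|c|).\qedhere
\]
\end{proof}

\subsection{The isogeny formula as a sum over the kernel}
Now let $\phi$ be defined over a finite extension $K\subset\Fbar$ of $F$.

\begin{definition}
The \emph{mass} of a nonzero torsion point $c\in\phi(\Fbar)$ is
\[
 L(c)=\sum_{v\ne\infty}\int_G\ell_{\sigma\phi,v}(\sigma c)\,d\sigma\ \ge0 .
\]
\end{definition}

Only finitely many $v$ contribute to this sum.

\begin{proposition}\label{prop:formula}
The function $L$ is invariant under $\Aut(\Fbar/K)$. For every finite $A$-submodule $C\subset\phi(\Fbar)$,
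\[
 \hT(\phi/C)-\hT(\phi)=\frac1r\log\#C-\sum_{0\ne c\in C}L(c).
\]
\end{proposition}

\begin{proof}
If $\tau\in\Aut(\Fbar/K)$, the substitution $\sigma\mapsto\sigma\tau$ preserves the measure and does not change $\sigma\phi$. Hence $L(\tau c)=L(c)$.

For $\sigma\in G$ we have $\sigma(\phi/C)=\sigma\phi/\sigma C$ and $\partial f_{\sigma C}=1$. By Lemma \ref{lem:local}, the finite places contribute $-\sum L(c)$ to the difference of heights. If $\Lambda$ is the lattice of $\sigma\phi$ over $\CC_\infty$, then $f_{\sigma C}\circ\exp_\Lambda$ is the exponential of $\sigma\phi/\sigma C$. Its kernel contains $\Lambda$ with index $\#C$. So the place $\infty$ contributes $\frac1r\log\#C$.
\end{proof}

\section{Endomorphisms, Galois images and the distribution of mass}\label{sec:mass}

\subsection{Endomorphisms}\label{subsec:end}
We recall some standard facts \cite[\S4.7, \S4.9]{Goss}. The ring $\End(\phi)$ of endomorphisms over $\Fbar$ is an $A$-order in a finite extension $E/F$ which has only one place above $\infty$. The degree $d=[E:F]$ divides $r$, and we put $s=r/d$. The integral closure $\OO$ of $A$ in $E$ is free of rank $d$ over $A$. Its class group and its unit group are finite. Every isogeny class contains a module whose endomorphism ring is $\OO$.

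\emph{In this section and the next we assume that $\End(\phi)=\OO$.} Then the torsion submodule of $\phi(\Fbar)$ is isomorphic to $(E/\OO)^s$ as an $\OO$-module. We write $\phi[\fa]\cong(\OO/\fa)^s$ for the part killed by a nonzero ideal $\fa\subset\OO$. The quotient $\phi/\phi[\fa]$ again has endomorphism ring $\OO$, and its isomorphism class depends only on the ideal class of $\fa$. For a nonzero prime $\fP\subset\OO$ and $k\ge1$ put
\[
 X_{\fP,k}=\phi[\fP^k]\smallsetminus\phi[\fP^{k-1}].
\]

\subsection{The total mass}

\begin{proposition}\label{prop:mass}
The function $L$ vanishes outside the union of the sets $X_{\fP,k}$. For all $\fP$ and $k$,
\[
 \sum_{c\in X_{\fP,k}}L(c)=\frac{\deg\fP}{d}.
\]
\end{proposition}

\begin{proof}
Fix a finite place $v$ and $\sigma\in G$. Write $\ell(c)=\ell_{\sigma\phi,v}(\sigma c)$, and write $|\alpha|=|\sigma(\partial\alpha)|_v$ for $\alpha\in\OO$. Lemma \ref{lem:local}, applied to a nonzero endomorphism $\alpha$, gives
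\begin{equation}\label{eqn:endomass}
 \sum_{0\ne c\in\ker\alpha}\ell(c)=-\log|\alpha| .
\end{equation}
In particular $|\alpha|\le1$. So $\fQ=\{\alpha\in\OO:|\alpha|<1\}$ is a prime of $\OO$ above $v$.

Let $B$ be the set of torsion points $c$ with $|\sigma c|_v<R_{\sigma\phi}$. Its nonzero elements are exactly the torsion points with $\ell(c)>0$. By the first assertion of Lemma \ref{lem:local}, $B$ is an $\OO$-module. By \eqref{eqn:endomass}, every $\alpha\notin\fQ$ acts injectively on it. Hence every element of $B$ is killed by a power of $\fQ$. This proves the first assertion.

Choose $\pi\in\fQ\smallsetminus\fQ^2$. Then $B\cap\ker\pi^k=B\cap\phi[\fQ^k]$. So \eqref{eqn:endomass} shows that the sum of $\ell$ over the nonzero points of $\phi[\fP^k]$ is $-k\log|\pi|$ if $\fP=\fQ$. It is zero if $\fP\ne\fQ$. In both cases it is proportional to $k$. Integrating over $\sigma$ and summing over $v$, we obtain a constant $a_\fP$ with
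\[
 \sum_{0\ne c\in\phi[\fP^k]}L(c)=k\,a_\fP\qquad\text{for all }k\ge0 .
\]
Finally choose $k\ge1$ such that $\fP^k$ is principal. Then $\phi/\phi[\fP^k]\cong\phi$, and Proposition \ref{prop:formula} gives $ka_\fP=\frac1r\,ks\deg\fP$. Thus $a_\fP=\deg\fP/d$.
\end{proof}

\subsection{The open image theorem}
Enlarge $K$ so that all endomorphisms of $\phi$ are defined over it. The following is the one deep input of the paper.

\begin{theorem}[Pink--R\"utsche \cite{PR}]\label{thm:PR}
Let $\phi$ be a Drinfeld $A$-module of rank $r$ and generic characteristic over a finitely generated field $K$, all of whose endomorphisms are defined over $K$. Then the image of the absolute Galois group of $K$ in $\prod_\fp\GL_r(A_\fp)$, given by its action on the Tate modules, is open in the centralizer of $\End(\phi)$.
\end{theorem}

In our situation the centralizer is $\prod_\fP\GL_s(\OO_\fP)$. Let $I$ be the index of the Galois image in this group.

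\begin{corollary}\label{cor:pointmass}
For $c\in X_{\fP,k}$,
\[
 L(c)\le I\cdot\frac{\deg\fP}{d\cdot\#X_{\fP,k}} .
\]
For all $\fP$ outside a finite set depending only on $\phi$ and $K$, we have $L(c)=\deg\fP/(d\cdot\#X_{\fP,k})$.
\end{corollary}

\begin{proof}
The group $\GL_s(\OO_\fP)$ acts transitively on $X_{\fP,k}$. So every Galois orbit in $X_{\fP,k}$ has at least $\#X_{\fP,k}/I$ elements. An open subgroup of the product contains almost all of the factors, so for almost all $\fP$ there is only one orbit. Since $L$ is nonnegative and constant on orbits, both claims follow from Proposition \ref{prop:mass}.
\end{proof}

\section{Main result: primitive kernels}\label{sec:primitive}

\begin{definition}
A finite $A$-submodule $C\subset\phi(\Fbar)$ is \emph{primitive} if it contains $\phi[\fP]$ for no nonzero prime $\fP\subset\OO$. For a prime $\fp\subset A$ put
\[
 \nu_\fp(C)=\sum_{\fP\mid\fp}\frac{\deg\fP}{d}\sum_{k\ge1}\frac{\#(C\cap X_{\fP,k})}{\#X_{\fP,k}} .
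\]
\end{definition}

Note that $C$ need not be an $\OO$-module, and that $\nu_\fp(C)=0$ unless $\fp\mid\fn(C)$. This section proves the following.

\begin{theorem}\label{thm:primitive}
Suppose that $\End(\phi)=\OO$, and let $C$ be primitive. Then
\begin{equation}\label{eqn:twosided}
 -2I\,\kappa(\fn(C))\le\hT(\phi/C)-\hT(\phi)-\frac1r\log\#C\le0 .
\end{equation}
Moreover, with an implied constant depending only on $\phi$,
\begin{equation}\label{eqn:exact}
 \hT(\phi/C)=\frac1r\log\#C-\sum_\fp\nu_\fp(C)+O(1).
\end{equation}
\end{theorem}

\subsection{The contribution of one prime}

\begin{lemma}\label{lem:nu}
If $C$ is primitive, then $\nu_\fp(C)\le2\deg\fp/(|\fp|-1)$.
\end{lemma}

\begin{proof}
Let $\fp=(\varpi)$, and let $\fP\mid\fp$ have ramification index $e_\fP$. Fix $k\ge1$ and put $m=\lfloor(k-1)/e_\fP\rfloor$. Choose $x\in\phi[\fP]$ with $x\notin C$. Multiplication by $\varpi^m$ maps $\phi[\fP^{1+me_\fP}]$ onto $\phi[\fP]$, and $1+me_\fP\le k$. So there is $y\in\phi[\fP^k]$ with $\varpi^my=x$.

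The image of $y$ in the $A$-module $\phi[\fP^k]/(C\cap\phi[\fP^k])$ is killed by a power of $\varpi$, but not by $\varpi^m$. This quotient therefore has at least $|\fp|^{m+1}$ elements. Since $\#X_{\fP,k}\ge\frac12\#\phi[\fP^k]$, we get
\[
 \frac{\#(C\cap X_{\fP,k})}{\#X_{\fP,k}}\le\frac{2}{|\fp|^{m+1}} .
\]
Each $m\ge0$ arises from exactly $e_\fP$ values of $k$. So the sum over $k$ is at most $2e_\fP/(|\fp|-1)$. To conclude, note that $\sum_{\fP\mid\fp}e_\fP\deg\fP=\log\#(\OO/\fp\OO)=d\deg\fp$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:primitive}}
Let $L_\fp(C)$ be the sum of $L$ over the nonzero points of $C$ of $\fp$-power order. By Propositions \ref{prop:formula} and \ref{prop:mass},
\[
 \hT(\phi/C)-\hT(\phi)=\frac1r\log\#C-\sum_{\fp\mid\fn(C)}L_\fp(C).
\]
Corollary \ref{cor:pointmass} gives $0\le L_\fp(C)\le I\nu_\fp(C)$. With Lemma \ref{lem:nu}, this proves \eqref{eqn:twosided}. The same corollary gives $L_\fp(C)=\nu_\fp(C)$ outside a fixed finite set of primes. At each of the remaining primes, both quantities are bounded independently of $C$. This proves \eqref{eqn:exact}. \qed

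\subsection{The size of the secondary term}

\begin{lemma}\label{lem:kappa}
\begin{enumerate}
\item We have $\kappa(\fn)\ll_q\log(2+\deg\fn)$.
\item For every $b>0$ we have $\sum_{\deg\fn=n}q^{b\kappa(\fn)}\ll_{q,b}q^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) There are at most $q^j/j$ primes of degree $j$, so together they contribute at most $2$ to $\kappa(\fn)$. The prime factors of $\fn$ of degree greater than $m$ contribute at most $2q^{-m}\deg\fn$. Take $m=\lceil\log(2+\deg\fn)\rceil$.

(2) Write $q^{b\kappa(\fn)}=\sum_{\fm\mid\fn}g(\fm)$. Here $g$ is multiplicative and supported on squarefree ideals, with $0\le g(\fp)=q^{b\kappa(\fp)}-1\ll\deg\fp/|\fp|$. At most $q^n/|\fm|$ ideals of degree $n$ are divisible by $\fm$. So the sum is at most $q^n\prod_\fp(1+g(\fp)/|\fp|)$, and the product converges.
\end{proof}

\begin{remark}\label{rmk:sharp}
Suppose that $\End(\phi)=A$. Then $\delta(\phi,\phi/C)=\#C$ for primitive $C$, because $f_C$ generates the rank one $A$-module of homomorphisms $\phi\to\phi/C$. If $r=2$ and $C\cong A/\fn$, then \eqref{eqn:exact} becomes
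\[
 \hT(\phi/C)=\frac12\deg\fn-\sum_{\fp^m\,\|\,\fn}\frac{|\fp|^m-1}{|\fp|^{m-1}(|\fp|^2-1)}\deg\fp+O(1).
\]
This is the analogue of the formula of Szpiro and Ullmo \cite{SU}.

In any rank, take $C\cong\bigoplus_{\deg\fp\le n}(A/\fp)^{r-1}$. For $\deg\fp\le n$ we have $\nu_\fp(C)=\deg\fp\cdot(|\fp|^{r-1}-1)/(|\fp|^r-1)$. Hence $\sum_\fp\nu_\fp(C)\asymp n\asymp\log\log\#C$ as $n\to\infty$. So the error term for $\hT$ in Theorem \ref{thm:B} is optimal.
\end{remark}

\section{Main result: the full isogeny class}\label{sec:general}

Let $\phi$ now be arbitrary. Isogenous modules admit isogenies in both directions. So replacing $\phi$ by a fixed isogenous module leaves $\II(\phi)$ unchanged and alters $\log\delta(\phi,\psi)$ by $O(1)$. We may therefore assume that $\End(\phi)=\OO$. Let $\phi_1,\dots,\phi_u$ represent the finitely many isomorphism classes of the modules $\phi/\phi[\fa]$. Theorem \ref{thm:primitive} applies to each of them. All constants below depend only on $\phi$.

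\subsection{Reduction to primitive kernels}
Let $D\subset\phi(\Fbar)$ be a finite $A$-submodule. Since $\phi[\fa]+\phi[\mathfrak b]=\phi[\fa\cap\mathfrak b]$, there is a largest submodule of $D$ of the form $\phi[\fa]$. We call $\fa$ the \emph{content} of $D$. The preimage in $\phi$ of the $\fP$-torsion of $\phi/\phi[\fa]$ is $\phi[\fa\fP]$. Hence $D\mapsto D/\phi[\fa]$ is a bijection between the submodules of content $\fa$ and the primitive submodules of $\phi/\phi[\fa]$.

\begin{lemma}\label{lem:param}
Every $\psi\in\II(\phi)$ is isomorphic to some $\phi_i/C$ with $C$ primitive and $\log\#C=\log\delta(\phi,\psi)+O(1)$. At most $u\cdot\#\OO^\times$ pairs $(i,C)$ with $C$ primitive satisfy $\phi_i/C\cong\psi$.
\end{lemma}

\begin{proof}
Let $D$ be the kernel of an isogeny $\phi\to\psi$ of least degree, and let $\fa$ be its content. Identify $\phi/\phi[\fa]$ with some $\phi_i$ and put $C=D/\phi[\fa]$. Then $\psi\cong\phi_i/C$, and $\#C\le\delta(\phi,\psi)\le\delta(\phi,\phi_i)\,\#C$. This proves the first claim.

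Let $f,f':\phi_i\to\psi$ be isogenies with primitive kernels $C,C'$. The homomorphisms $\phi_i\to\psi$ form an $\OO$-module of rank one, so $f\circ\alpha=f'\circ\alpha'$ for some nonzero $\alpha,\alpha'\in\OO$. The common kernel $\alpha^{-1}(C)=\alpha'^{-1}(C')$ has content $\alpha\OO=\alpha'\OO$. So $C'=\varepsilon C$ for a unit $\varepsilon\in\OO^\times$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
Write $\psi\cong\phi_i/C$ as in the first part of Lemma \ref{lem:param}. By \eqref{eqn:twosided} and Lemma \ref{lem:kappa}(1),
\[
 \hT(\psi)=\frac1r\log\#C+O(\log(2+\log\#C)).
\]
This is the theorem for $\hT$. Lemma \ref{lem:compare} now gives $\hG(\psi)\ll1+\log\delta(\phi,\psi)$. A second application gives $\hG(\psi)-\hT(\psi)\ll\log(2+\log\delta(\phi,\psi))$, which is the theorem for $\hG$. \qed

\subsection{Proof of Theorem \ref{thm:A}}
By Theorem \ref{thm:B}, a bound on either height bounds $\delta(\phi,\psi)$. There are only finitely many submodules of $\phi(\Fbar)$ of bounded order, so the finiteness follows. It remains to estimate the number $N(H)$ of $\psi\in\II(\phi)$ with $\hT(\psi)\le H$.

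The torsion of each $\phi_i$ is isomorphic to $(F/A)^r$ as an $A$-module. Let $a(\fn)$ be the number of its finite submodules $C$ with $\fn(C)=\fn$. By duality and the Hermite normal form, $a$ is multiplicative and
\[
 \sum_{m\ge0}a(\fp^m)Y^m=\prod_{j=0}^{r-1}(1-|\fp|^jY)^{-1}.
\]
Consequently
\begin{equation}\label{eqn:count}
 |\fn|^{r-1}\le a(\fn)\le|\fn|^{r-1}\prod_{\fp\mid\fn}\Big(1+\frac1{|\fp|-1}\Big)^{r-1}\le|\fn|^{r-1}q^{2r\kappa(\fn)} .
\end{equation}
By Lemma \ref{lem:kappa}(2), the number $S(n)$ of submodules of order at most $q^n$ satisfies $S(n)\asymp q^{rn}$ for $n\geq0$.

\subsubsection{Upper bound}
By \eqref{eqn:twosided}, there is a constant $c>0$ such that, for primitive $C$, the inequality $\hT(\phi_i/C)\le H$ implies
\[
 \deg\fn(C)-rH\le c+c\,\kappa(\fn(C)).
\]
The pairs $(i,C)$ with $\deg\fn(C)\le rH$ number $O(q^{r^2H})$. For $n>rH$, \eqref{eqn:count} and Lemma \ref{lem:kappa}(2) show that the number of relevant pairs with $\deg\fn(C)=n$ is at most
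\[
 u\sum_{\deg\fn=n}a(\fn)\,q^{(r+1)(c+c\kappa(\fn)-n+rH)}\ll q^{rn-(r+1)(n-rH)}=q^{r^2H}q^{-(n-rH)} .
\]
Summing over $n$ and using Lemma \ref{lem:param}, we get $N(H)\ll q^{r^2H}$.

\subsubsection{Lower bound}
At most $S(n-s\deg\fa)\ll q^{rn}|\fa|^{-rs}$ submodules of $\phi$ have content $\fa$ and order at most $q^n$. Since $rs\ge2$, the series $\sum_\fa|\fa|^{-rs}$ converges. So there is a finite set of ideals, independent of $n$, which contains the contents of at least half of the submodules of order at most $q^n$.

It follows that there are $\gg q^{rn}$ pairs $(i,C)$ with $C$ primitive and $\#C\le q^n$. By Lemma \ref{lem:param} they give $\gg q^{rn}$ distinct members of $\II(\phi)$. By \eqref{eqn:twosided}, these have Taguchi height at most $n/r+\max_i\hT(\phi_i)$. Taking $n=\lfloor rH-r\max_i\hT(\phi_i)\rfloor$ gives $N(H)\gg q^{r^2H}$ for large $H$. \qed

\subsection{Other coefficient rings}\label{subsec:generalA}
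Let $A'$ be the ring of functions regular away from one closed point on a smooth projective curve over $\Fq$. Let $\phi$ be a Drinfeld $A'$-module of generic characteristic over an algebraic closure of the fraction field of $A'$. Choose $t\in A'$ transcendental over $\Fq$. Then $\phi$ restricts to a Drinfeld $\Fq[t]$-module, whose rank we denote by $r$ and may assume to be at least $2$. Define heights by means of this restriction.

If $\psi$ is $A'$-isogenous to $\phi$, then every $\Fq[t]$-isogeny $f:\phi\to\psi$ is $A'$-linear. Indeed, let $f':\psi\to\phi$ be an $A'$-isogeny. The ring $\End_{\Fq[t]}(\phi)$ is commutative and contains both $A'$ and $f'\circ f$. Hence $f'\circ(f\circ\phi_a-\psi_a\circ f)=0$ for all $a\in A'$, and so $f\circ\phi_a=\psi_a\circ f$.

Restriction therefore embeds the geometric $A'$-isogeny class of $\phi$ into $\II(\phi)$ and preserves $\delta$. So Theorem \ref{thm:B}, and with it the finiteness in Theorem \ref{thm:A}, holds for Drinfeld $A'$-modules.

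\end{document}
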